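\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exem}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\title{Inverse spectral problem from a single dispersion curve on a stratified half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Love waves in a stratified layer lying on a homogeneous half-space, and we ask whether one dispersion curve, known on an arbitrarily small band of frequencies, determines the layer. A version of this question was posed by Colin de Verdi\`ere in 2005. We prove that the answer is positive for every bounded density when the rigidity is constant. It is also positive for a class of smooth layers ending in an interface, which contains the usual soft layers. In this case one curve determines both the density and the rigidity. For the $C^\infty$ model of Colin de Verdi\`ere, we obtain uniqueness for a generic profile $q<2$. No monotonicity or analyticity is assumed. The proof complexifies the two separation constants simultaneously. We show that the zero set of the characteristic function is an irreducible curve of $\C^2$, so that any arc of it determines the Weyl-Titchmarsh function of the layer.
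\end{abstract}

\section{Introduction and statement of the main results}

A layer which is slower than the half-space beneath it traps waves. For each horizontal wave number there are finitely many trapped modes, and their frequencies trace out the dispersion curves of the medium. Surface wave imaging consists in recovering the layer from these curves. A band-limited experiment sees only finitely many of them, and often only the first one. This leads to the following question:
\begin{center}
\emph{Does an arbitrarily short arc of a single dispersion curve determine the medium?}
\end{center}

Colin de Verdi\`ere gave a precise form to this problem in \cite{CdV1}. Let $q$ be a smooth positive function of the depth $x\geq0$, equal to $1$ for large $x$. Let $\sigma_q(h)\subset(0,1)$ be the discrete spectrum of
\begin{equation}\label{Lh}
L_h=-h^2\partial_x\,q\,\partial_x+q
\end{equation}
with the Neumann condition at $x=0$. He asked whether $q$ can be recovered from the spectra $\sigma_q(h)$ for all $h>0$. As a harder problem, he asked whether it is enough to know them for $h\in[h_0,h_1]$ with $h_0>0$. The present paper deals with the harder problem, in which the semiclassical limit is not observed.

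Our starting point is the multivariable Complex Angular Momentum method of Gobin \cite{Go}, which extends an idea of Regge \cite{Re}. In this method, two coupled separation constants are treated as independent complex variables. A uniqueness theorem for entire functions extends the measured data to $\C^2$, and the Borg-Marchenko Theorem then gives the coefficients. In \cite{Go} the data are known on a set of positive two-dimensional density, and the extension is provided by a theorem of Berndtsson and Bloom \cite{Ber,Bl}. Our data lie on a bounded arc, so this step has to be replaced. We prove instead that the zero set of the characteristic function in $\C^2$ is \emph{irreducible}.

\subsection{Review of earlier results}

The uniqueness problem for Love wave dispersion curves goes back at least to Gerver and Kazhdan \cite{GK}. The general uniqueness theorems known to us are of two kinds.

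Those of the first kind use infinitely many modes in the high frequency limit. The Weyl law determines a monotone profile, as noted in \cite{CdV1}. Generic non-monotone profiles are recovered from the semiclassical spectrum by Colin de Verdi\`ere \cite{CdV2} for Schr\"odinger operators, and by de Hoop, Iantchenko, van der Hilst and Zhai \cite{HIHZ} for Love waves. Those of the second kind work at a fixed frequency, but they require all the eigenvalues and all the resonances. See Korotyaev \cite{Ko} for Schr\"odinger operators and Sottile \cite{So} for Love waves. To our knowledge, the band-limited problem of \cite{CdV1} has remained open.

The same question arises in quantum mechanics, where Hall \cite{Ha} proposed to recover a symmetric potential from its ground state energy as a function of the coupling constant. The idea that the eigenvalues should all be branches of a few analytic functions of the coupling constant is due to Bender and Wu \cite{BW}. It has been proved for special families, notably for the quartic oscillator by Eremenko and Gabrielov \cite{EG}. Theorem \ref{irr} below proves it on the half-line for every real bounded potential with compact support.

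\subsection{Description of the framework and examples}

Let $a(x)$ be the rigidity and $b(x)$ the density. After separation of the time and of the horizontal variables, a shear wave of frequency $\omega$ and wave number $\xi$ satisfies
\begin{equation}\label{Love}
-(au')'+\xi^2a\,u=\omega^2b\,u\quad\textrm{on }(0,\infty),\qquad u'(0)=0,
\end{equation}
where $u$ and $au'$ are continuous. We choose the units so that $a=b=1$ in the half-space, and we put
\[V=\frac ba-1.\]

\begin{definition}
A \emph{medium} is a pair $(a,b)$ of positive functions such that, for some $L>0$,
\[a=b=1\ \textrm{on }(L,\infty),\qquad a\in C^\infty([0,L]),\qquad b\in L^\infty(0,L),\qquad V\neq0\ \textrm{in }L^\infty.\]
The smallest such $L$ is the \emph{thickness} of the medium. The \emph{dispersion set} $\Sigma(a,b)$ consists of the pairs $(\xi,\omega)$, $0<\omega<\xi$, for which (\ref{Love}) has a non-zero solution in $L^2$. Two media \emph{share a dispersion curve} if the intersection of their dispersion sets contains a bounded infinite set.
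\end{definition}

The last condition is satisfied as soon as a dispersion curve of one medium coincides on an arc with a dispersion curve of the other. The mode numbers need not be known, nor equal. From now on $L$ is the thickness, and the values of the coefficients at $L$ are limits from the left.

\begin{definition}\label{classes}
The class $\mathcal A$ consists of all the media with $a\equiv1$. The class $\mathcal B$ consists of the media such that:
\begin{enumerate}
\item $b\in C^\infty([0,L])$ and $V$ vanishes at $L$ to a finite order $p\geq0$, where $p=0$ means that $V(L)\neq0$.
\item The limit $s_0=\lim_{x\to L^-}(1-a(x)^{-2})/V(x)$ is finite, and $s_0V<1$ on $[0,L]$.
\end{enumerate}
\end{definition}

The number $s_0$ describes the Brewster angle of the interface, at which the leading part of the reflection vanishes. The inequality $s_0V<1$ says that the corresponding ray reaches the surface.

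\begin{exem}\label{ex}
\begin{enumerate}
\item The class $\mathcal A$ describes acoustic and optical waveguides with an arbitrary bounded index $\sqrt b$. The function $V$ may be rough and may change sign.
\item A smooth layer with $b\geq a$, $b(L)>a(L)$ and $a(L)\leq1$ belongs to $\mathcal B$, since $V\geq0$ and $s_0\leq0$. This is the usual model of a slow and soft layer over a stiffer half-space.
\item The operator (\ref{Lh}) corresponds to $(a,b)=(q,1)$. Indeed $E\in\sigma_q(h)$ if and only if $(1/h,\sqrt E/h)\in\Sigma(q,1)$. If $q-1$ vanishes at $L$ to a finite order $p\geq1$, then $s_0=-2$. In this case $(q,1)\in\mathcal B$ exactly when $q<2$.
\end{enumerate}
\end{exem}

\subsection{Characteristic function and statement of the main results}

Our first result concerns the two classes above.

\begin{theorem}\label{main}
Let $(a,b)$ and $(\tilde a,\tilde b)$ belong to $\mathcal A\cup\mathcal B$. If these media share a dispersion curve, then $a=\tilde a$ and $b=\tilde b$ almost everywhere.
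\end{theorem}

In particular, a real bounded compactly supported potential $V$ is determined by one negative Neumann eigenvalue of $-\partial_x^2-\lambda V$, known on any interval of coupling constants $\lambda$. (Multiply the potentials by a small constant of suitable sign to be in $\mathcal A$.) This settles the uniqueness question of \cite{Ha} for bounded potentials of finite range.

Our second result concerns the problem of \cite{CdV1}. For $L>0$, let $\mathcal Q_L$ be the set of functions $q\in C^\infty([0,\infty))$ such that $0<q<2$ and $q=1$ on $[L,\infty)$. It is a Baire space for the $C^\infty$ topology.

\begin{theorem}\label{generic}
There is a dense $G_\delta$ subset $\mathcal G_L$ of $\mathcal Q_L$ with the following property. Let $q\in\mathcal G_L$, let $\tild\,$%
\end{theorem}
\end{document}

The source above breaks off inside Theorem 1.5. The paper continues below, starting again from the statement of that theorem.

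\begin{theorem}\label{generic}
There is a dense $G_\delta$ subset $\mathcal G_L$ of $\mathcal Q_L$ with the following property. Let $q\in\mathcal G_L$, let $\tilde q$ be any smooth positive function equal to $1$ on $[L,\infty)$, and let $0<h_0<h_1$. If $\sigma_q(h)\cap\sigma_{\tilde q}(h)\neq\emptyset$ for infinitely many $h\in[h_0,h_1]$, then $q=\tilde q$.
\end{theorem}

We thus answer the question of \cite{CdV1} for generic smooth profiles $q<2$ and, by Theorem \ref{main}, within the class of profiles $q<2$ with a contact of finite order $p\geq1$. We do not answer it for every $C^\infty$ profile.

Both theorems follow from a statement in two complex variables. Put
\[\mu=\sqrt{\xi^2-\omega^2},\qquad\lambda=\omega^2,\]
and let these two parameters range over $\C^2$. Let $\varphi(x,\mu^2,\lambda)$ be the solution of
\begin{equation}\label{ode}
(a\varphi')'=a(\mu^2-\lambda V)\varphi,\qquad\varphi(0)=1,\quad\varphi'(0)=0.
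\end{equation}
We define the \emph{characteristic function} and its zero set by
\begin{equation}\label{Delta}
\Delta(\mu,\lambda)=e^{-\mu L}\big((a\varphi')(L)+\mu\varphi(L)\big),\qquad\cZ=\{\Delta=0\}\subset\C^2.
\end{equation}
The function $\Delta$ does not change if $L$ is replaced by a larger number. It vanishes exactly when $\varphi$ is proportional to $e^{-\mu x}$ on $(L,\infty)$. The dispersion set therefore corresponds to $\cZ\cap(0,\infty)^2$.

\begin{theorem}\label{irr}
The analytic curve $\cZ$ is irreducible for every medium in $\mathcal A\cup\mathcal B$, and for every medium $(q,1)$ with $q\in\mathcal G_L$.
\end{theorem}

In other words, all the guided modes and all the leaky modes are branches of one analytic function of the frequency.

\begin{remark}
The homogeneous half-space matters in both kinds of statement. A plate with two free faces shares all its dispersion curves with the plate of double thickness obtained by reflection. For $a=1$ and $V=\cosh^{-2}x$, which does not have compact support, the modes lie on the distinct parabolas $\lambda=(\mu+2j)(\mu+2j+1)$, $j\geq0$.
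\end{remark}

\subsection{Overview of the proof}

The proof has four steps.\\

\noindent\underline{Step 1:} In Section \ref{direct} we study $\Delta$. If $\cZ$ is irreducible and two media share a dispersion curve, then $\Delta$ divides $\tilde\Delta$. Comparing exponential types, we show that the Weyl-Titchmarsh functions agree, and we apply the Borg-Marchenko Theorem.\\

\noindent\underline{Step 2:} In Section \ref{secA} we treat the class $\mathcal A$, for which $\Delta(\mu,0)=\mu$. A factorization $\Delta=GH$ would split the exponential type $2L$ of $\Delta$ between the two factors. The derivative $\partial_\lambda\Delta(\mu,0)$ would then have type less than $2L$, contrary to the Paley-Wiener Theorem. This is an analogue of Eisenstein's criterion, with the exponential type in place of the degree.\\

\noindent\underline{Step 3:} In Section \ref{secB} we treat the class $\mathcal B$. A loop around the Brewster direction moves each large resonance to the next one, so that all of them lie on one component of $\cZ$. Any other component has to be algebraic. This is excluded in Appendix \ref{app}.\\

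\noindent\underline{Step 4:} In Section \ref{end} we approximate smooth profiles by profiles of the class $\mathcal B$, we apply Baire's Theorem, and we finish the proofs.

\section{The direct problem}\label{direct}

In this Section $(a,b)$ is an arbitrary medium. We use the basic facts on analytic curves, for which we refer to \cite{Ch}. In particular, the regular points of an irreducible curve form a connected set, and a proper analytic subset of such a curve is discrete.

\subsection{The characteristic function}

The function $\Delta$ is entire. Gronwall's Lemma, applied to $(\varphi,a\varphi'/k)$ with $k=1+|\mu|+|\lambda|^{1/2}$, gives on $[0,L]$
\begin{equation}\label{growth}
|\varphi|+|a\varphi'|+|\Delta|\leq C\exp\big(C|\mu|+C|\lambda|^{1/2}\big).
\end{equation}
Since $\varphi(x,0,0)=1$, we have
\begin{equation}\label{origin}
\Delta(0,0)=0,\qquad\partial_\mu\Delta(0,0)=1.
\end{equation}
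If $(\mu,\lambda)\in\cZ$ and $\re\mu>0$, then $\varphi\in L^2$ and
\begin{equation}\label{energy}
\int_0^\infty a|\varphi'|^2+\mu^2\int_0^\infty a|\varphi|^2=\lambda\int_0^\infty aV|\varphi|^2.
\end{equation}
For $\mu>0$, this shows that $\lambda$ is real and that $\mu^2\leq|\lambda|\,\|V\|_\infty$.

The following Lemma is close in spirit to a result of Killip and Sims \cite{KS}.

\begin{lemma}\label{vertical}
There is no $\mu_0\in\C$ such that $\Delta(\mu_0,\cdot)\equiv0$.
\end{lemma}

\begin{proof}
Assume the contrary and fix $\mu=\mu_0$. Then $(a\varphi')(L)=-\mu_0\varphi(L)$, so $\varphi(L)\neq0$ for all $\lambda$. By (\ref{growth}) and Hadamard's Theorem, $\varphi(L)$ does not depend on $\lambda$.

Suppose that $\mu_0^2$ is real. Consider $-a^{-1}\partial_xa\partial_x+\mu_0^2-\lambda V$ on $(0,L)$, with the Neumann condition at $0$ and the Dirichlet condition at $L$. It is invertible for all real $\lambda$, so the number of its negative eigenvalues is constant. But this number is unbounded by the min-max principle, since $V\neq0$.

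Suppose that $\mu_0^2$ is not real. For real $\lambda$ we have $\im(\mu_0^2)\int_0^La|\varphi|^2=-\im(\mu_0)|\varphi(L)|^2$. The map $\lambda\mapsto\varphi\in L^2(0,L)$ is thus bounded on $\R$. It is entire of order at most $1/2$, hence constant by the Phragm\'en-Lindel\"of Theorem. Then (\ref{ode}) gives $V\varphi=0$, and so $V=0$.
\end{proof}

Let $\mathcal C$ be the set of entire functions $F\not\equiv0$ of exponential type which are $O(1+|\mu|)$ in the half-plane $\re\mu\geq0$. We put
\[\tau(F)=\limsup_{\kappa\to+\infty}\kappa^{-1}\log|F(-\kappa)|.\]
These functions belong to the Cartwright class, and we recall two classical facts (see \cite{Le}). First, if $F_1$, $F_2$ and $F_1F_2$ are in $\mathcal C$, then
\begin{equation}\label{add}
\tau(F_1F_2)=\tau(F_1)+\tau(F_2).
\end{equation}
Secondly, if $F\in\mathcal C$ and $|F(\mu)|\leq K|1-\mu|^j$ on $i\R$, with $j\in\{0,1\}$, then
\begin{equation}\label{PL}
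|F(\mu)|\leq K|1-\mu|^je^{\tau(F)|\re\mu|}\qquad\textrm{for }\re\mu\leq0.
\end{equation}
In particular, $F$ is a polynomial of degree at most one if $\tau(F)\leq0$.

\subsection{Link between the characteristic and the Weyl-Titchmarsh functions}

On $[0,L]$, the function $\psi=\sqrt a\,\varphi$ solves the Schr\"odinger equation
\[-\psi''+(U-\lambda V)\psi=-\mu^2\psi,\qquad U=(\sqrt a)''/\sqrt a,\]
with a Robin condition at $0$. For fixed $\lambda$, the usual asymptotics of $\psi$ give, as $|\mu|\to\infty$,
\[\frac{\Delta(\mu,\lambda)}\mu=\sqrt{\frac{a(0)}{a(L)}}\left(\frac{1+a(L)}2+\frac{1-a(L)}2e^{-2\mu L}\right)+O\left(\frac{1+|e^{-2\mu L}|}{|\mu|}\right).\]
Hence $|\Delta/\mu|$ is bounded above and below for large $\mu$ with $\re\mu\geq0$. Moreover $\Delta(\cdot,\lambda)\in\mathcal C$ and $\tau(\Delta(\cdot,\lambda))\leq2L$.

Let $m=\psi'(L)/\psi(L)$ be the Weyl-Titchmarsh function at $L$, and set
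\begin{equation}\label{M}
M(\mu^2,\lambda)=\frac{(a\varphi')(L)}{\varphi(L)}=a(L)\,m(\mu^2,\lambda)-\frac{a'(L)}2.
\end{equation}
We use the following facts for real bounded potentials on a finite interval (see \cite{GS,Si}). As $\kappa\to+\infty$, we have $m(\kappa^2)=\kappa+o(1)$. The function $m$ determines the potential (Borg-Marchenko Theorem). If $m(\kappa^2)-\kappa=O(e^{-\epsilon\kappa})$ for some $\epsilon>0$, then the potential vanishes near $L$ (local Borg-Marchenko Theorem).

\begin{lemma}\label{type}
We have $\tau(\Delta(\cdot,\lambda))=2L$ for all real $\lambda$, with at most one exception.
\end{lemma}

\begin{proof}
We write $\Delta(-\kappa,\lambda)=e^{\kappa L}\varphi(L)(M-\kappa)$, where $\log\varphi(L)\sim\kappa L$. If the type is less than $2L$, then $M-\kappa$ is exponentially small. By (\ref{M}) we obtain $a(L)=1$ and $a'(L)=0$, and then $U-\lambda V=0$ near $L$. If this happens for two values of $\lambda$, then $U=V=0$ near $L$. Thus $a=b=1$ near $L$, contrary to the definition of the thickness.
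\end{proof}

We can now reduce the inverse problem to the irreducibility of $\cZ$.

\begin{prop}\label{reduction}
Let $(a,b)$ and $(\tilde a,\tilde b)$ be two media which share a dispersion curve. If $\cZ$ is irreducible and $\tilde L\leq L$, then the two media are equal.
\end{prop}

\begin{proof}
The function $\tilde\Delta$ vanishes on a subset of $\cZ$ with an accumulation point, hence on all of $\cZ$. By (\ref{origin}), $\Delta$ vanishes along $\cZ$ with multiplicity one. Therefore $F=\tilde\Delta/\Delta$ is entire on $\C^2$.

Let $\lambda$ be real, and not exceptional in Lemma \ref{type} for either medium. An entire quotient of functions of exponential type is of exponential type. Thus $F(\cdot,\lambda)$ belongs to $\mathcal C$, and it is bounded for $\re\mu\geq0$. By (\ref{add}) its type is $2\tilde L-2L\leq0$. It is therefore a non-zero constant, and $\tilde L=L$.

The even and odd parts in $\mu$ of $e^{\mu L}\Delta$ are $(a\varphi')(L)$ and $\mu\varphi(L)$. It follows that $M=\tilde M$. The asymptotics of (\ref{M}) then give $a(L)=\tilde a(L)$ and $a'(L)=\tilde a'(L)$, so that $m=\tilde m$. By the Borg-Marchenko Theorem, $U-\lambda V=\tilde U-\lambda\tilde V$. Two values of $\lambda$ give $U=\tilde U$ and $V=\tilde V$. Finally, $\sqrt a$ and $\sqrt{\tilde a}$ solve $w''=Uw$ with the same Cauchy data at $L$. Hence $a=\tilde a$ and $b=\tilde b$.
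\end{proof}

\section{Complexification of the separation constants: constant rigidity}\label{secA}

In this Section we prove Theorem \ref{irr} for $a\equiv1$. Differentiating $e^{-\mu x}(\varphi'+\mu\varphi)$, we find
\[\Delta(\mu,\lambda)=\mu-\lambda\int_0^LV(x)e^{-\mu x}\varphi(x)\,dx.\]
Since $\varphi=\cosh(\mu x)$ when $\lambda=0$, this gives
\begin{equation}\label{Born}
\Delta(\mu,0)=\mu,\qquad\partial_\lambda\Delta(\mu,0)=-\frac12\int_0^LV(x)(1+e^{-2\mu x})\,dx.
\end{equation}
For $\re\mu\geq0$, the Volterra equation for $\varphi$ gives $|e^{-\mu x}\varphi(x)|\leq\exp(|\lambda|\,|\mu|^{-1}\int_0^x|V|)$. Hence
\begin{equation}\label{Volterra}
|\Delta(\mu,\lambda)/\mu-1|\leq\exp\big(\|V\|_1|\lambda|/|\mu|\big)-1,\qquad\re\mu\geq0,\quad\mu\neq0.
\end{equation}

Assume that $\cZ$ is reducible. By (\ref{origin}), only one component passes through the origin. Let $\cY$ be another one. By (\ref{Born}), it does not meet the line $\{\lambda=0\}$.

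\begin{lemma}\label{factor}
There are entire functions $G$ and $H$ on $\C^2$ such that
\[\Delta=GH,\qquad\{G=0\}=\cY,\qquad G(\mu,0)=1,\qquad H(\mu,0)=\mu.\]
For $|\lambda|\leq1$ they belong to $\mathcal C$ as functions of $\mu$. Uniformly for $|\lambda|\leq1$ and $\re\mu\geq0$, we have $|G|\leq C$ and $|H|\leq C(1+|\mu|)$. Finally, $H/\mu\to1$ as $\mu\to+\infty$, for $|\lambda|\leq1$.
\end{lemma}

\begin{proof}
We use the following consequence of a theorem of Lelong and Stoll (see \cite{LG}, Chapter 3). A positive divisor of $\C^n$ which is contained in the divisor of an entire function of order at most one is itself the divisor of such a function.

By (\ref{growth}), $\Delta(\mu,k^2)$ has order at most one. So there is an entire function $g(\mu,k)$ of order at most one whose divisor is the preimage of $\cY$. The quotient $g(\mu,-k)/g(\mu,k)$ has no zeros, has order at most one and equals $1$ for $k=0$. It is thus equal to $e^{ck}$, and $e^{ck/2}g$ is even in $k$. Similarly, $g(\mu,0)$ is the exponential of an affine function. We define
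\[G(\mu,k^2)=e^{ck/2}g(\mu,k)/g(\mu,0),\qquad H=\Delta/G.\]

For fixed $\mu\neq0$, both $G$ and $H$ have order at most $1/2$ in $\lambda$. Let $\lambda_j$ be the zeros of $\Delta(\mu,\cdot)$. By Hadamard's Theorem, $G$ and $H/\mu$ are complementary subproducts of $\prod_j(1-\lambda/\lambda_j)$. For $|\lambda|\leq1$ we deduce that
\[\max\big(|G-1|,\,|H/\mu-1|\big)\leq e^{S(\mu)}-1,\]
where
\[S(\mu)=\sum_j\log\Big(1+\frac1{|\lambda_j|}\Big)=\int_0^\infty\frac{N(r)}{(1+r)^2}\,dr,\qquad N(r)=\sum_j\log^+\frac r{|\lambda_j|}.\]
Let $|\mu|\geq1$. Jensen's formula and (\ref{growth}) give $N(r)\leq C(|\mu|+r^{1/2})$, so that $S(\mu)\leq C|\mu|$. If $\re\mu\geq0$, then (\ref{Volterra}) also gives $N(r)\leq Cr/|\mu|$. Splitting the integral at $r=|\mu|^2$, we obtain in this case $S(\mu)\leq C|\mu|^{-1}\log(2+|\mu|)$. The Lemma follows.
\end{proof}

\begin{lemma}\label{positive}
For all but finitely many $\lambda$ on the unit circle, $\tau(G(\cdot,\lambda))>0$ and $\tau(H(\cdot,\lambda))>0$.
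\end{lemma}

\begin{proof}
If $\tau(G(\cdot,\lambda))\leq0$, then $G(\cdot,\lambda)$ is constant. If this holds for infinitely many $\lambda$ on the circle, then $\partial_\mu G\equiv0$. The curve $\cY$ is then a line $\{\lambda=\lambda_0\}$, which is impossible since $\Delta(\cdot,\lambda_0)\not\equiv0$.

In the same way, if $\tau(H(\cdot,\lambda))\leq0$ for infinitely many $\lambda$, then $\partial_\mu^2H\equiv0$. Since $H/\mu\to1$, we have $H=\mu-f(\lambda)$, with $f$ entire and $f(0)=0$. By (\ref{Volterra}), the points of $\cZ$ with $\re\mu\geq0$ satisfy $|\mu|\leq C|\lambda|$. Thus $\re f(\lambda)\leq C|\lambda|$ on $\C$, and the Borel-Carath\'eodory inequality gives $f(\lambda)=c\lambda$. We have $c\neq0$ by Lemma \ref{vertical}. Then $(\mu,\mu/c)\in\cZ$ for all $\mu>0$, which contradicts the bound $\mu^2\leq|\lambda|\,\|V\|_\infty$.
\end{proof}

We can now conclude. By (\ref{add}), the sum of the two types is at most $2L$. By Lemma \ref{positive}, each of them is therefore less than $2L$ almost everywhere on the unit circle. The function $\log|G(-\kappa,\cdot)|$ is subharmonic, and the Poisson kernel of the unit disc is at least $1/3$ for $|\lambda|\leq1/2$. For such $\lambda$, (\ref{PL}) gives
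\[\log|G(-\kappa,\lambda)|\leq C+(2L-\epsilon)\kappa,\qquad\epsilon=\frac1{6\pi}\int_0^{2\pi}\big(2L-\tau(G(\cdot,e^{i\theta}))\big)\,d\theta>0.\]
After decreasing $\epsilon$, the same bound holds for $H(-\kappa,\lambda)/(1+\kappa)$. Cauchy's inequality then yields
\[\partial_\lambda\Delta(-\kappa,0)=-\kappa\,\partial_\lambda G(-\kappa,0)+\partial_\lambda H(-\kappa,0)=O\big(\kappa e^{(2L-\epsilon)\kappa}\big).\]
By (\ref{Born}), (\ref{PL}) and the Paley-Wiener Theorem, $V=0$ on $(L-\epsilon/2,L)$. This contradicts the definition of $L$, and Theorem \ref{irr} is proved for the class $\mathcal A$.

\section{Complexification of the separation constants: layers with an interface}\label{secB}

In this Section we prove Theorem \ref{irr} for a medium of the class $\mathcal B$. The function $\Delta(\cdot,0)$ now has infinitely many zeros in general, and the previous argument does not apply.

\subsection{Asymptotics near the Brewster direction}

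We write $\lambda=s\mu^2$ and we introduce the impedance $I(x,s)=a\sqrt{1-sV}$. We work on a compact subinterval of $[0,L]$ containing $L$. The parameter $s$ lies in a small complex neighbourhood of a real number $s_*$ such that $1-s_*V>0$ on this interval.

If $u$ solves the equation in (\ref{ode}), then $y=au'/u$ satisfies $ay'+y^2=\mu^2I^2$. This Riccati equation has the two formal solutions
\begin{equation}\label{formal}
y_\pm\sim\sum_{j\geq0}y_j(x,s)(\pm\mu)^{1-j},\qquad y_0=I,\qquad2Iy_j=-ay_{j-1}'-\sum_{0<i<j}y_iy_{j-i}.
\end{equation}
We recall the Liouville-Green Theorem (see \cite{Ol}, Chapter 10). Assume that $\re(\mu\sqrt{1-sV})$ is uniformly bounded below, or uniformly bounded above, on the interval. Then, for large $|\mu|$, there are solutions $u_\pm$ such that $y_\pm=au_\pm'/u_\pm$ satisfy (\ref{formal}) uniformly, to any prescribed order.

\begin{lemma}\label{reflection}
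The first $p$ coefficients of the series $y_+(L)-\mu$ vanish. The next one, which is the coefficient of $\mu^{1-p}$, equals $(s-s_0)\beta(s)$, where $\beta$ is holomorphic and does not vanish.
\end{lemma}

\begin{proof}
We have
\[I-1=\frac{a^2V}{I+1}\left(\frac{1-a^{-2}}V-s\right).\]
Thus $I-1$ vanishes at $L$ to order at least $p$, and its $p$-th derivative there is $s-s_0$ times a non-vanishing factor. This proves the case $p=0$. For $j\geq1$, an induction shows that $y_j$ is the sum of $(-a/2I)^j\partial_x^jI$ and of terms containing a factor $\partial_x^iI$ with $1\leq i<j$. For $j\leq p$ these terms vanish at $L$.
\end{proof}

We now take $s=s_0+t/\mu$, and we define
\[D(\mu,t)=\mu^{-1}\Delta(\mu,s_0\mu^2+t\mu).\]
By (\ref{origin}), $D$ is entire and $D(0,0)=1$. The map $(\mu,t)\mapsto(\mu,\lambda)$ is biholomorphic on $\{\mu\neq0\}$. In view of Lemma \ref{vertical}, it identifies the components of $\{D=0\}$ with those of $\cZ$. We put
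\[T=\int_0^L\sqrt{1-s_0V}\,dx>0,\qquad T_1=\frac12\int_0^L\frac V{\sqrt{1-s_0V}}\,dx.\]

\begin{lemma}\label{asym}
There are constants $c_0\neq0$, $c_1\neq0$ and $t_0$ such that, as $|\mu|\to\infty$ and uniformly for bounded $t$,
\[c_0e^{\mu L}D(\mu,t)=e^{T\mu-T_1t}\big(1+O(\mu^{-1})\big)-\frac{c_1}{\mu^{p+1}}e^{-T\mu+T_1t}\big(t-t_0+O(\mu^{-1})\big).\]
\end{lemma}

\begin{proof}
Since $1-s_0V>0$, we can use the solutions $u_\pm$ on the whole of $[0,L]$, in each of the half-planes $\pm\re\mu\geq0$. We normalize them by $u_\pm(0)=1$. Then $\varphi=A_+u_++A_-u_-$ with $A_\pm=\frac12+O(\mu^{-1})$, and
\[e^{\mu L}\Delta=A_+u_+(L)(y_+(L)+\mu)+A_-u_-(L)(y_-(L)+\mu).\]
As $y_1=-aI'/2I$, we have
\[u_\pm(L)=\big(I(0,s_0)/I(L,s_0)\big)^{1/2}e^{\pm(T\mu-T_1t)}\big(1+O(\mu^{-1})\big).\]
Lemma \ref{reflection} gives $y_+(L)+\mu=2\mu+O(1)$. Applied with $-\mu$ in place of $\mu$, it also gives
\[y_-(L)+\mu=(-\mu)^{-p}\big(-t\beta(s_0)+y_{p+1}(L,s_0)+O(\mu^{-1})\big).\qedhere\]
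\end{proof}

\subsection{Monodromy of the resonances}

\begin{lemma}\label{monodromy}
There is a component $\cY_0$ of $\{D=0\}$ with the following property. For every $R>0$, all the zeros of $D$ with $|t-t_0|=R$ and $|\mu|$ large enough belong to $\cY_0$, and to no other component.
\end{lemma}

\begin{proof}
Let $t$ lie in a compact annulus centred at $t_0$, and choose a determination of $\log(c_1(t-t_0))$. We apply Lemma \ref{asym} and Rouch\'e's Theorem. Apart from a bounded set, the zeros of $D(\cdot,t)$ are simple, and they form two sequences $\mu_n(t)$, with $n\geq n_0$ and $n\leq-n_0$, characterized by
\[2T\mu_n+(p+1)\log\mu_n=\log(c_1(t-t_0))+2T_1t+2i\pi n+o(1).\]
Here $\log\mu_n$ is the principal value. When $t$ turns once around $t_0$, the zero $\mu_n$ is therefore continued into $\mu_{n+1}$.

By Lemma \ref{asym}, no line $\{t=\textrm{const}\}$ is contained in $\{D=0\}$. The singular points of this curve and the critical points of $t$ on it thus form a countable set. We choose a circle centred at $t_0$ which avoids the corresponding values of $t$. Every zero can be continued along this circle, since a zero which becomes large is one of the $\mu_n$. One turn defines a permutation of the zeros over a base point, and this permutation preserves each component.

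The forward orbit of $\mu_{n_0}$ is the first sequence. Its backward orbit then consists of infinitely many zeros outside the first sequence. Only finitely many zeros lie in neither sequence, so the backward orbit contains $\mu_n$ for all sufficiently negative $n$. Hence all the large zeros lie on one component. They lie on no other because they are simple. This component does not depend on the radius, since the $\mu_n$ can be continued across any annulus.
\end{proof}

\begin{lemma}\label{algebraic}
Any other component $\cY$ of $\{D=0\}$ is an algebraic curve.
\end{lemma}

\begin{proof}
Let $R>0$. By Lemma \ref{monodromy}, there is $\rho$ such that $\cY$ has no point with $|\mu|\geq\rho$ and $|t-t_0|=R$. By the argument principle, the number of points of $\cY$ over $\mu$ with $|t-t_0|<R$ is constant on $\{|\mu|\geq\rho\}$. It is zero for large positive $\mu$ by Lemma \ref{asym}. Thus the projection of $\cY$ to the $t$-plane is proper, and
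\[\cY=\Big\{\prod_{i=1}^d(\mu-\zeta_i(t))=0\Big\},\]
where the symmetric functions of the $\zeta_i$ are entire.

If $\re\mu>0$, we divide (\ref{energy}) by $\mu$ and take the real part. This gives
\[\re\mu\int a(1-s_0V)|\varphi|^2\leq|t|\int a|V||\varphi|^2.\]
Hence $\re\zeta_i\leq C|t|$ for all $i$ and $t$. By the Borel-Carath\'eodory inequality, $\sum\zeta_i$ is affine, and so $|\re\zeta_i|\leq C(1+|t|)$. Then $\re\sum\zeta_i^2\leq C(1+|t|)^2$, so $\sum\zeta_i^2$ is a polynomial of degree at most two. It follows that
\[\sum(\im\zeta_i)^2=\sum(\re\zeta_i)^2-\re\sum\zeta_i^2\leq C(1+|t|)^2.\]
All the $\zeta_i$ are thus $O(1+|t|)$, and their symmetric functions are polynomials.
\end{proof}

The image in the $(\mu,\lambda)$-plane of such a component would be an algebraic curve contained in $\cZ$. The next Lemma therefore completes the proof of Theorem \ref{irr} for the class $\mathcal B$.

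\begin{lemma}\label{noalg}
For a medium of the class $\mathcal B$, the set $\cZ$ contains no algebraic curve.
\end{lemma}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

\section{Resolution of the inverse problem}\label{end}

Theorem \ref{main} is now immediate. By symmetry we may assume that $\tilde L\leq L$, and we apply Proposition \ref{reduction}.

It remains to construct $\mathcal G_L$. We write $\Delta_q$ and $\cZ_q$ for the objects associated with $(q,1)$. Equation (\ref{ode}) is a first order system for $(\varphi,q\varphi')$ which involves no derivative of $q$. Hence $\Delta_q$ depends continuously on $q\in C^0([0,L])$, uniformly on compact subsets of $\C^2$.

Let $B$ and $B'$ be open balls of $\C^2$ with rational centres and radii, and let $2B$ and $2B'$ be their doubles. We say that $q$ has the property $P(B,B')$ if one of the following holds:
\begin{enumerate}
\item The curve $\cZ_q$ is disjoint from $\overline B$ or from $\overline{B'}$.
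\item There is a path in $\{\Delta_q=0,\ d\Delta_q\neq0\}$ joining $2B$ to $2B'$.
\end{enumerate}
This property is open for the uniform norm. For the second alternative, this follows from the implicit function theorem along the compact path.

It is also dense in $\mathcal Q_L$. Indeed, let $q\in\mathcal Q_L$ and $N\geq1$. For small $\eta>0$, the profile
\[q_\eta=q+\eta(L-x)_+^{N+1}\]
defines a medium of the class $\mathcal B$, by Example \ref{ex}. Its curve is irreducible, and it has multiplicity one by (\ref{origin}). The set $\{\Delta_{q_\eta}=0,\ d\Delta_{q_\eta}\neq0\}$ is thus connected and dense in the curve, so $q_\eta$ has the property $P(B,B')$. Cutting off the added term near $L$, we see that $q_\eta$ is a $C^N$ limit of elements of $\mathcal Q_L$. By openness, there are elements of $\mathcal Q_L$ with the property $P(B,B')$ arbitrarily close to $q$ in $C^N$.

We define $\mathcal G_L$ as the set of $q\in\mathcal Q_L$ which have all the properties $P(B,B')$, and which are not identically $1$ on any interval $(L-1/j,L)$, $j\geq1$. It is a dense $G_\delta$ by Baire's Theorem.

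Let $q\in\mathcal G_L$, and suppose that $\cZ_q$ has two distinct components. We choose a ball $B$ which meets the first one, and such that $2B$ meets no other component. We choose $B'$ in the same way for the second one. A path of regular points stays in one component, so $P(B,B')$ fails. This contradiction finishes the proof of Theorem \ref{irr}.

Finally, let $\tilde q$ be as in Theorem \ref{generic}. It is not identically $1$, since it has discrete spectrum. By Example \ref{ex}, the media $(q,1)$ and $(\tilde q,1)$ share a dispersion curve. The first has thickness $L$ and the second has thickness at most $L$. Proposition \ref{reduction} gives $q=\tilde q$, which proves Theorem \ref{generic}.

\appendix
\section{Proof of Lemma \ref{noalg}}\label{app}

Assume that $\cZ$ contains an algebraic curve. By Lemma \ref{vertical}, this curve has a branch $\lambda(\mu)$ given by a convergent Puiseux series at $\mu=\infty$. By (\ref{energy}), $\lambda(\mu)$ is real and has a constant sign for large $\mu>0$. Let $v$ be the maximum of $V$ on $[0,L]$ if this sign is positive, and the minimum of $V$ otherwise. Then $\lambda v>0$, again by (\ref{energy}). We set
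\[W=1-V/v\geq0,\qquad e(\mu)=v\lambda(\mu)-\mu^2.\]
Equation (\ref{ode}) becomes
\begin{equation}\label{eW}
-(a\varphi')'+\mu^2aW\varphi=e\,a(1-W)\varphi\quad\textrm{on }(0,\infty).
\end{equation}
For large $\mu>0$, $e(\mu)$ is a positive eigenvalue of (\ref{eW}). These eigenvalues are simple and depend continuously on $\mu$, so $e(\mu)$ is the $j$-th one for some fixed $j$. By the min-max principle, $e$ is non-decreasing. Test functions supported where $W$ is small show that $e(\mu)=o(\mu^2)$. Hence
\[e(\mu)\sim c\mu^\alpha,\qquad c>0,\quad0\leq\alpha<2.\]

\noindent\underline{Case 1: $\alpha=0$.} Then $e(\mu)=c+O(\mu^{-\delta})$ for some $\delta>0$.

Suppose first that $W=0$ on $[0,L]$. The function $M$ of (\ref{M}) is then a meromorphic function of $e$ alone, with infinitely many poles. The identity $\mu=-M(e(\mu))$ would make it algebraic, which is impossible.

Otherwise, we call a plateau any non-trivial maximal interval of $[0,L]$ on which $W=0$. The first $j$ eigenfunctions of (\ref{eW}), orthonormal for the weight $a(1-W)$, have bounded energy. They are thus bounded in $H^1$. Along a subsequence, they converge to orthonormal functions which vanish where $W>0$. Consider $-a^{-1}\partial_xa\partial_x$ on the union of the plateaus, with Dirichlet conditions except at $x=0$. It follows that this operator has at least $j$ eigenvalues not exceeding $c$. They belong to finitely many plateaus.

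Each of these plateaus has an endpoint in $(0,L)$, at which $W$ vanishes to infinite order. We lengthen the plateau there by $\mu^{-\delta/2}$. This lowers each of the $j$ eigenvalues by at least $c'\mu^{-\delta/2}$, with $c'>0$, while $\mu^2W=O(\mu^{-\infty})$ on the added intervals. The min-max principle gives
\[e(\mu)\leq c-c'\mu^{-\delta/2}+O(\mu^{-\infty}),\]
which is a contradiction.\\

\noindent\underline{Case 2: $\alpha>0$.} We choose $\theta\in(\pi/2,\pi)$ with $\alpha\theta<\pi$. We continue $\lambda(\mu)$ along large arcs to the ray $\arg\mu=\theta$, and we put $\kappa=-\mu$. On this ray $\re\kappa>0$, and $y=a\varphi'/\varphi$ satisfies
\begin{equation}\label{yL}
y(L)=\kappa.
\end{equation}
The arguments of $\mu^2$ and of $-e$ tend to $2\theta-2\pi$ and $\alpha\theta-\pi$, which both lie in $(-\pi,0)$. The function $Q=\mu^2W-e(1-W)$ is a convex combination of these two numbers where $W\leq1$. It equals $\mu^2(W+o(1))$ where $W\geq1$. So there is $\eta>0$ such that $-\pi+\eta\leq\arg Q\leq-\eta$ for large $|\mu|$. The identity
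\[(a\varphi'\overline\varphi)(x)=\int_0^xa\big(|\varphi'|^2+Q|\varphi|^2\big)\]
shows that $y$ is finite and non-zero on $(0,L]$, and that
\begin{equation}\label{sector}
-\pi+\eta\leq\arg y(x)\leq0.
\end{equation}

Suppose that $W(L)>0$, and choose $\epsilon\in(0,L)$ such that $W>0$ on $[L-\epsilon,L]$. Here $s=\lambda/\mu^2$ tends to $s_*=1/v$. We use the solutions $u_\pm$ of (\ref{formal}) on this interval, with $\kappa$ in place of $\mu$, normalized by $u_\pm(L-\epsilon)=1$. The argument of $y_-$ tends to $\theta$, so (\ref{sector}) gives $|y-y_-|\geq c'|\kappa|$ at $L-\epsilon$. Hence $\varphi$ is proportional to $u_++Au_-$ with $A=O(1)$. Since $u_-(L)/u_+(L)$ is exponentially small, Lemma \ref{reflection} yields
\[y(L)-\kappa=(s-s_0)\beta(s)\kappa^{1-p}+O(\kappa^{-p}).\]
We have $s_0\neq1/v$ because $s_0v<1$. This contradicts (\ref{yL}).

Suppose finally that $W(L)=0$. We put $x=L-X/|\kappa|$. For bounded $X$ we have $Q/\kappa^2\to0$, so $\varphi/\varphi(L)$ converges in $C^1$ to an affine function of $X$. By (\ref{yL}),
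\[\frac{|\kappa|}{y(x)}\longrightarrow e^{i(\pi-\theta)}-\frac X{a(L)}.\]
If $X$ is large and fixed, the argument of this limit lies in $(\pi-\eta,\pi)$. This contradicts (\ref{sector}), and the Lemma is proved.\qed

\end{document}
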